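# Exact correlation laws and strong anomalous diffusion in the kinetic theory of the HMF model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the kinetic equation for a test particle in a homogeneous state of the Hamiltonian Mean-Field model. A single formula, proved with its constant, gives the momentum correlation function for tails ranging from power laws to faster than exponential. At thermal equilibrium the correlation decays as $1/(\tau\sqrt{\ln\tau})$ and the mean square angle grows as $\tau\sqrt{\ln\tau}$. This corrects the accepted laws $\ln\tau/\tau$ and $\tau(\ln\tau)^2$. For tails $e^{-\beta|p|^\delta}$, a transition to normal growth of the mean square angle occurs at $\delta=5/2$. We also obtain the spectrum of moments of the angle, which shows that transport is strongly anomalous even at equilibrium.

## I. Introduction

Systems with long-range forces, such as plasmas, self-gravitating matter and two-dimensional vortices, relax in two stages [1]. A fast collisionless evolution leaves them in a quasi-stationary state, after which finite-size fluctuations act on a much longer time scale. The simplest setting in which to follow one particle during the second stage is the Hamiltonian Mean-Field (HMF) model [2],

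$$H=\frac12\sum_{j=1}^Np_j^2+\frac1{2N}\sum_{j,k=1}^N\big[1-\cos(\theta_j-\theta_k)\big].$$

Consider a Vlasov-stable homogeneous state with momentum density $f_0$, normalized by $\int f_0\,dp=1$. According to kinetic theory [3,4], the density $f_1$ of a test particle evolves in the time $\tau=t/N$ as

$$\partial_\tau f_1=\partial_p\Big[Df_0\,\partial_p\frac{f_1}{f_0}\Big],\qquad D=\frac{\pi f_0}{2|\epsilon|^2},\qquad \epsilon(p)=1+\frac12\int\frac{f_0'(v)\,dv}{v-p-i0}.\tag{1}$$

Fast particles find few resonant partners and therefore keep their momentum for a long time. From a formal analysis of Eq. (1), Bouchet and Dauxois [4] predicted the momentum correlations listed in Table I. Yamaguchi, Bouchet and Dauxois [5] compared these predictions with $N$-body simulations, fitting the amplitudes and an additional time scale. They reported agreement for power-law tails and for the Gaussian, where they concluded that $C_p\propto\ln\tau/\tau$ and $\sigma_\theta^2\propto\tau(\ln\tau)^2$. The logarithmic law has since entered the review literature [1] and has been transferred to point vortices [6].

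| Tail of $f_0$ | $C_p$ in [4,5] | $C_p$, proved here | $\sigma_\theta^2$, proved here |
|---|---|---|---|
| $\lvert p\rvert^{-\nu}$, $\nu>3$ | $\tau^{-\alpha}$ | $\tau^{-\alpha}$ | $\tau^{2-\alpha}$ |
| Gaussian | $\ln\tau/\tau$ | $1/(\tau\sqrt{\ln\tau})$ | $\tau\sqrt{\ln\tau}$ |
| $e^{-\beta\lvert p\rvert^\delta}$, $\delta<5/2$ | $(\ln\tau)^{2/\delta}/\tau$ | $(\ln\tau)^{5/\delta-3}/\tau$ | $\tau(\ln\tau)^{5/\delta-2}$ |
| $\delta=5/2$ | same | $1/(\tau\ln\tau)$ | $\tau\ln\ln\tau$ |
| $\delta>5/2$ | same | $(\ln\tau)^{5/\delta-3}/\tau$ | $\tau$ |

*Table I. Long-time laws, with $\alpha=(\nu-3)/(\nu+2)$. The amplitudes are given in the text.*

Equation (1) is related to Brownian motion in a logarithmic potential, whose correlations have been computed through a Bessel-type scaling limit [7,8]. Limit laws for time integrals of one-dimensional diffusions were proved by Fournier and Tardif [9] and by Béthencourt [10], whose theorem we use. Such laws do not determine the correlation function or the high moments. A nonlinear spectrum of moments, called strong anomalous diffusion [11], is known for Lévy walks and cold atoms [12]. Infinite-horizon billiards provide a marginal case similar to our Gaussian one [13].

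This article has two aims. The first is to find the exact decay of $C_p$ for general tails, with no fitted quantity. The exponent $\alpha$ is confirmed, whereas the earlier logarithmic law turns out to hold only for $\delta=1$. The second is to go beyond the variance and describe the higher moments of the angle.

All theorems concern Eq. (1). Its derivation from Hamiltonian dynamics on times of order $N$ is a separate and, to our knowledge, open problem [14], which we do not address.

Section II introduces the observables and proves the general results. Sections III and IV treat power-law and Gaussian tails, and Section V summarizes.

## II. Quantities of interest and method

### A. Hypotheses and scales

Let $p_t$ be the stationary reversible diffusion with generator $L=f_0^{-1}\partial_pf_0D\,\partial_p$. Brackets denote stationary averages and $\|\cdot\|_q$ the corresponding $L^q$ norms. The angle travelled, divided by $N$, is $X_\tau=\int_0^\tau p_t\,dt$. Thus

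$$C_p(\tau)=\langle p_\tau p_0\rangle,\qquad \frac{\sigma_\theta^2(\tau)}{N^2}=\langle X_\tau^2\rangle=2\int_0^\tau(\tau-t)\,C_p(t)\,dt.\tag{2}$$

By the spectral theorem, $C_p$ is positive and decreasing. We make two assumptions.

- **(H1)** $f_0$ is even, positive and $C^2$, with $f_0'<0$ for $p>0$. The decay length $\ell=-f_0/f_0'$ satisfies $\ell'(p)\to b\in[0,1/3)$ as $p\to\infty$.
- **(H2)** $|\epsilon|$ is continuous, never vanishes, and tends to $1$ at infinity.

Power laws have $b=1/\nu$, while Gaussian and stretched exponential tails have $b=0$.

If $f_0',f_0''\in L^2$, then (H2) follows from (H1) and the stability condition $\epsilon(0)>0$. Indeed, the Hilbert transform preserves $H^1$, so $\epsilon-1$ is continuous and vanishes at infinity. Moreover $\operatorname{Im}\epsilon=\pi f_0'/2\ne0$ for $p\neq0$.

We shall use the exponents

$$\kappa=\frac{2+b}{1+2b},\qquad \xi=\frac b{1+2b},\qquad \alpha=\kappa-1-2\xi,\qquad \mu=\frac{\kappa}{1+\xi},$$

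together with $\chi=\xi/\kappa$ and $\eta=1-1/\kappa$. They satisfy $0<\alpha\le1$, $1<\mu\le2$, $2\chi<\eta\le1/2$ and $1/\mu=1+\chi-\eta$.

The time needed to lose a large momentum $p$ is measured by

$$Y(p)=\frac{2\,\ell(p)^2}{\pi(1+2b)^2f_0(p)}.$$

Since $(\ln Y)'=(1+2\ell')/\ell$ and $\ell\le p$ for large $p$, this function eventually increases to infinity. For large $\tau$ we define $P=P(\tau)$ and $W=W(\tau)$ by

$$Y(P)=\tau,\qquad W=\frac{f_0(P)\,\ell(P)}{1+2b}.\tag{3}$$

In the coordinate $x=S(p)=\int_0^pdq/(f_0D)$ one has

$$f_0\,dp=\rho(x)\,dx,\qquad \rho=f_0^2D,\qquad L=\rho^{-1}\partial_x^2 .$$

The diffusion is recurrent because $S(\pm\infty)=\pm\infty$. As $(\ell/f_0^2)'=(2+\ell')/f_0^2$, l'Hôpital's rule gives

$$S\sim\frac{2\ell}{\pi(2+b)f_0^2},\qquad\text{hence}\qquad \frac{d\ln x}{dp}\sim\frac{2+b}{\ell}.$$

Comparing logarithmic derivatives, and using $\rho\sim\pi f_0^3/2$, we find that $p$, $\rho$ and $Y$ are regularly varying functions of $x$, with indices $\chi$, $-1-\eta$ and $1/\kappa$. With $z_\tau=S(P)$, substitution gives

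$$z_\tau^2\,\rho(z_\tau)\sim\tau/\kappa^2,\qquad \tau/z_\tau\sim\kappa W.\tag{4}$$

So $P$ and $W$ are regularly varying in $\tau$, with indices $\xi$ and $1-\kappa$.

We use Potter's bounds and Karamata's theorems in their standard form [15]. The notation $F\lesssim x^{c+0}$ (or $x^{c-0}$) means that the bound holds, uniformly in large $\tau$, with any exponent slightly above (or below) $c$. In $x^{c\pm0}$, the upper sign refers to $x\ge1$ and the lower sign to $x\le1$.

### B. Correlation function

**Theorem 1.** *Under (H1) and (H2), as $\tau\to\infty$,*

$$C_p(\tau)\sim2c_b\,P^2W,\qquad c_b=\Gamma(\alpha)\,\frac{\Gamma(1+\xi)^2}{\Gamma(\kappa-\xi)^2}.\tag{5}$$

*In particular, for $b=0$,*

$$C_p(\tau)\sim\frac{4P^2\ell(P)^3}{\pi\tau}.\tag{6}$$

Up to a constant, $C_p(\tau)$ is thus the part of $\langle p^2\rangle$ carried by the momenta $|p|>P$.

*Proof. Step 1: bounds on the resolvent.* Let $u=(1/\tau-L)^{-1}p$. This function is odd. For $x>0$ it therefore equals $E_x\int_0^{t_0}e^{-t/\tau}p_t\,dt$, where $t_0$ is the hitting time of zero. For $x>0$, put

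$$v_\tau(x)=\frac{u(z_\tau x)}{\tau P},\qquad g_\tau(x)=\frac{p(z_\tau x)}P,\qquad r_\tau(x)=\frac{z_\tau^2\rho(z_\tau x)}\tau .$$

In the rescaled variable $f_0\,dp=(\tau/z_\tau)\,r_\tau\,dx$, and $v_\tau''=r_\tau(v_\tau-g_\tau)$. The Green operator of the process killed at zero is

$$\mathcal G_\tau F(x)=\int_0^\infty\min(x,x')F(x')\,r_\tau(x')\,dx',$$

and the resolvent identity reads

$$v_\tau=\mathcal G_\tau g_\tau-\mathcal G_\tau v_\tau.\tag{7}$$

By Eq. (4), $g_\tau\to g=x^\chi$ and $r_\tau\to r=\kappa^{-2}x^{-1-\eta}$ locally uniformly on $(0,\infty)$. Since $\rho$ is bounded and $p=O(x)$ near the origin, Potter's bounds hold on the whole half-line:

$$g_\tau\lesssim x^{\chi\pm0},\qquad r_\tau\lesssim x^{-1-\eta\pm0}.$$

They imply

$$0\le v_\tau\lesssim x^{1/\mu-0}\quad(x\le1),\qquad v_\tau\lesssim x^{\chi+0}\quad(x\ge1).\tag{8}$$

The first bound follows from $v_\tau\le\mathcal G_\tau g_\tau$. For the second, take $\chi<c<1$. A fixed multiple of $1+x^c$ dominates $g_\tau$. Being positive and concave, it defines a supermartingale of the killed process, so it also dominates $v_\tau$.

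*Step 2: convergence.* By Eq. (8) and the differential equation, the family $v_\tau$ is relatively compact in $C^1_{\rm loc}(0,\infty)$. Every limit solves $v''=r(v-g)$, vanishes at zero and is $o(x)$ at infinity.

This problem has at most one solution. The difference of two solutions vanishes at zero and is convex wherever it is positive. If it were positive somewhere, it would grow at least linearly.

The resolvent of the limiting killed process obeys Eq. (8), by the same proof. Hence

$$v_\tau\to v=\int_0^\infty e^{-t}e^{tL_*}g\,dt,\qquad L_*=r^{-1}\partial_x^2 .$$

*Step 3: the limiting problem.* In the variable $y=x^{1/\kappa}$,

$$L_*=y\partial_y^2+(1-\kappa)\partial_y,\qquad g=y^\xi,\qquad \kappa r\,dx=y^{-\kappa}dy .$$

Differentiation shows that, for the semigroup killed at zero and $c>0$,

$$e^{tL_*}\big[y^\kappa e^{-cy}\big]=(1+ct)^{-\kappa-1}\,y^\kappa e^{-cy/(1+ct)} .$$

Also $y^\xi=\Gamma(\kappa-\xi)^{-1}\int_0^\infty c^{\kappa-\xi-1}y^\kappa e^{-cy}\,dc$. All integrands being positive, we may integrate first over $y$:

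$$\int_0^\infty g\,(e^{tL_*}g)\,y^{-\kappa}dy=\frac{\Gamma(1+\xi)}{\Gamma(\kappa-\xi)}\int_0^\infty\frac{c^{\alpha-1}\,dc}{(1+ct)^{\kappa-\xi}}=c_b\,t^{-\alpha}.$$

By symmetry of the semigroup,

$$\int_0^\infty v^2y^{-\kappa}dy=\int_0^\infty te^{-t}c_b\,t^{-\alpha}dt=c_b\,\Gamma(2-\alpha).$$

*Step 4: return to the time variable.* By Eq. (8), $v_\tau^2r_\tau$ has an integrable majorant, since $2/\mu>\eta$ and $2\chi<\eta$. Consequently

$$\int_0^\infty te^{-t/\tau}C_p(t)\,dt=\langle u^2\rangle=2\tau^2P^2\frac\tau{z_\tau}\int_0^\infty v_\tau^2r_\tau\,dx\sim2c_b\Gamma(2-\alpha)\,\tau^2P^2W .$$

The right side is regularly varying with index $2-\alpha>0$. Karamata's Tauberian theorem gives

$$\int_0^\tau tC_p(t)\,dt\sim\frac{2c_b\,\tau^2P^2W}{2-\alpha}.$$

The monotone density theorem, applied to $s\mapsto C_p(\sqrt s)$, yields Eq. (5). For $b=0$ we have $c_b=1$, and Eq. (6) follows from Eq. (3). ∎

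When $b=0$, the same proof applies to the observable $\operatorname{sgn}p$, with $g_\tau=1$. By symmetry, its correlation function is the probability $\Pi(\tau)$ that $p_t$ does not vanish on $[0,\tau]$. Therefore

$$\Pi(\tau)\sim2W(\tau)\qquad(b=0).\tag{9}$$

### C. Moments and limit law

We first estimate the contribution of one momentum shell.

**Lemma 2.** *Let $F$ be odd, with $|F|\le h_0$, and let it vanish outside a set of probability $m$ contained in $\{|x|\le z\}$, where $z\ge1$. Put $A=h_0mz$, $n=\tau/z$ and $X^F=\int_0^\tau F(p_t)\,dt$. Then*

$$\begin{aligned}
&\text{(a)}\quad\|X^F\|_q\le\tau h_0m^{1/q}, && q\ge1,\\
&\text{(b)}\quad\|X^F\|_q\le2A\min(n^{1/q},n^{1/2}), &&1\le q\le2,\\
&\text{(c)}\quad\|X^F\|_q\le C_qA\max(n^{1/q},n^{1/2}), &&q\ge2.
\end{aligned}$$

*Proof.* Part (a) is Minkowski's inequality. Below, primes denote derivatives in $x$.

Let $\phi$ be odd with $\phi'(x)=\int_x^\infty F\rho$. Then $-L\phi=F$, $|\phi'|\le h_0m$, and $\phi'=0$ for $|x|>z$. Itô's formula gives $X^F=\phi(p_0)-\phi(p_\tau)+M$. Here $M$ is a martingale with bracket

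$$Q=\int_0^\tau h(p_t)\,dt,\qquad h=2\phi'^2/\rho,\qquad \langle h\rangle\le4A^2/z.$$

For the time-reversed process, which has the same law, the boundary terms change sign. Averaging the two identities, as in Ref. [16], gives $\|X^F\|_q\le\|M\|_q$. In particular $\|X^F\|_2\le2An^{1/2}$. Part (a) gives $\|X^F\|_1\le An$, and (b) follows by Hölder's inequality.

For (c), put $c=\langle h\rangle/\mathrm{Prob}(|x|\le z)$ and define $w$ by

$$w'(x)=\int_0^x\big(c\,1_{\{|x'|\le z\}}-h\big)\rho\,dx'.$$

Then $|w'|\le\langle h\rangle$, and $w'=0$ for $|x|>z$. Itô's formula for $w$ shows that

$$\sup_xE_xQ\le c\tau+z\langle h\rangle\le CA^2(1+n).$$

Expanding $Q^k$ as a time-ordered integral and using the Markov property,

$$\langle Q^k\rangle\le k!\,\langle Q\rangle\big(\sup_xE_xQ\big)^{k-1}\le C_kA^{2k}\,n(1+n)^{k-1}.$$

Hölder's inequality extends the last bound to real $k\ge1$. The Burkholder–Davis–Gundy inequality then gives (c). ∎

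Define $a(x)=x^2p(x)\rho(x)$, which is regularly varying with index $1/\mu$.

**Proposition 3.** *For large $\tau$:*

1. *If $b>0$ and $1\le q<\mu$, then $\|X_\tau\|_q\le C_q\,a(\tau)$.*
2. *If $q>\mu$ and $q\chi<\eta$, then $\|X_\tau\|_q\le C_q\,P\tau\,W^{1/q}$.*

*Proof.* Split $p$ over the core $|x|\le1$ and the shells $z/2<|x|\le z$, with $z=2,4,8,\dots$ For each shell, $h_0=p(z)$, $m\asymp z\rho(z)$ and $A\asymp a(z)$. Dyadic sums of a regularly varying function of nonzero index are comparable to their largest term.

In case 1 we have $1/2<1/\mu<1/q$. The bounds (b) increase geometrically up to $z\asymp\tau$ and decrease geometrically afterwards. Their sum is $O(a(\tau))$.

In case 2, use (b) or (c) for $z\le z_\tau$. The terms $a(z)(\tau/z)^{1/q}$ increase geometrically. By Eq. (4), their sum is of order

$$a(z_\tau)(\tau/z_\tau)^{1/q}\asymp P\tau W^{1/q}.$$

The terms $a(z)(\tau/z)^{1/2}$ of (c) are needed only for $z\le\tau$, and they total $\tau^{1/\mu+o(1)}$. This is negligible, because the index of $P\tau W^{1/q}$ is $1+\xi-(\kappa-1)/q>1/\mu$.

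For $z>z_\tau$ use (a). These terms have index $\chi-\eta/q<0$ in $z$, so their sum is again $O(P\tau W^{1/q})$. ∎

For the center of the distribution we quote a known result, written in our variables. Put

$$G(x)=\int_x^\infty p\rho\,dx',\qquad V(\tau)=4\int_0^\tau G(x)^2\,dx.$$

**Limit theorem (Béthencourt [10], Theorem 5).** *Let $\rho$ be an even, positive, continuous probability density, and start the diffusion with generator $\rho^{-1}\partial_x^2$ at zero. Let $p(x)$ be odd and continuous, with $p\rho$ regularly varying of index $1/\mu-2$. If $1<\mu<2$, then*

$$E\,e^{ikX_\tau/a(\tau)}\to\exp\Big[-\frac{\pi\mu^{2\mu-1}|k|^\mu}{\Gamma(\mu)^2\sin(\pi\mu/2)}\Big].\tag{10}$$

*If $\mu=2$, then $X_\tau/\sqrt{\tau V(\tau)}$ converges in law to a standard Gaussian.*

These hypotheses were checked in Section II A. The conclusion also holds for the stationary process. To see this, apply the strong Markov property at the finite time $t_0$ and use the regular variation of the normalizations.

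## III. Power-law tails

### A. Initial distribution

As in Ref. [5], take

$$f_0(p)=\frac{A_\nu}{1+|p/p_*|^\nu},\qquad A_\nu=\frac{\nu\sin(\pi/\nu)}{2\pi p_*},\qquad \nu>3.$$

The tail is $f_0\sim B|p|^{-\nu}$, with $B=A_\nu p_*^\nu$. Hypothesis (H1) holds with $b=1/\nu$, so that

$$\alpha=\frac{\nu-3}{\nu+2},\qquad\mu=\frac{2\nu+1}{\nu+3}.$$

### B. Stability check

A beta integral gives $\epsilon(0)=1-1/(2p_*^2)$. Hence (H2) holds when $p_*^2>1/2$, which is the stable range of Ref. [5]. We assume this from now on.

### C. Exact laws and comparison with the prediction

**Theorem 4.** *As $\tau\to\infty$,*

$$C_p(\tau)\sim\mathcal A_\nu\,\tau^{-\alpha},\qquad\frac{\sigma_\theta^2}{N^2}\sim\frac{2\mathcal A_\nu\,\tau^{2-\alpha}}{(1-\alpha)(2-\alpha)},$$

*where*

$$\mathcal A_\nu=\frac{2B\,\Gamma(\alpha)}{\nu+2}\left[\frac{\Gamma\big(\frac{\nu+3}{\nu+2}\big)}{\Gamma\big(\frac{2\nu}{\nu+2}\big)}\right]^2\Big[\frac\pi2(\nu+2)^2B\Big]^{-\alpha}.\tag{11}$$

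*The variable $X_\tau/\tau^{1/\mu}$ converges in law to a nondegenerate symmetric stable variable of index $\mu$. The moments satisfy $\langle|X_\tau|^q\rangle\asymp\tau^{\zeta(q)}$, with*

$$\zeta(q)=\begin{cases}q/\mu,&0<q<\mu,\\[4pt] \dfrac{(\nu+3)q-\nu+1}{\nu+2},&\mu<q<\nu-1.\end{cases}\tag{12}$$

*Proof.* Equation (3) gives

$$P^{\nu+2}\sim\frac\pi2(\nu+2)^2B\tau,\qquad W\sim\frac{BP^{1-\nu}}{\nu+2}.$$

The first two laws follow from Theorem 1 and Eq. (2). The stable limit is Eq. (10), since $a(\tau)$ is asymptotic to a multiple of $\tau^{1/\mu}$.

For $q<\mu$, Proposition 3 provides uniform integrability. The moments of $X_\tau/a(\tau)$ therefore converge to those of the stable law.

For $\mu<q<\nu-1$, consider $\mathcal M(q)=\langle|X_\tau|^q\rangle/[(P\tau)^qW]$. Its denominator is of order $\tau^{\zeta(q)}$, and Proposition 3 bounds $\mathcal M(q)$ from above. The law for $\sigma_\theta^2$ bounds $\mathcal M(2)$ from below, and $2$ is interior to the interval $(\mu,\nu-1)$.

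Given $q\ne2$, choose $q'$ in this interval on the other side of $2$. Hölder's inequality gives $\mathcal M(2)\le\mathcal M(q)^s\mathcal M(q')^{1-s}$ for some $s\in(0,1)$. Hence $\mathcal M(q)$ is bounded below as well. ∎

The exponent of Refs. [4,5] is thus correct, but it does not describe a typical particle. For $\nu=8$, the root mean square angle grows as $\tau^{3/4}$, while the typical angle grows as $\tau^{11/17}$.

For the parameters of Ref. [5], namely $\nu=8$ and $\langle p^2\rangle=0.4$, we have $B\simeq0.431$ and $\mathcal A_8\simeq0.021$. The line $(\tau/0.005)^{-1/2}$ drawn there has amplitude $0.071$. The agreement on the exponent therefore does not extend to the amplitude. We have not determined whether finite $N$ or finite $\tau$ causes this gap.

## IV. Gaussian distribution

### A. Initial distribution

Let $f_0=(2\pi T)^{-1/2}e^{-p^2/2T}$. Then $\ell=T/p$, $b=0$ and $\kappa=\mu=2$. Equation (3) becomes $\tau=\sqrt{2T^3/\pi}\;e^{s}/s$, with $s=P^2/2T$. Hence

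$$\frac{P^2}{2T}=\ln\tau+\ln\ln\tau+\frac12\ln\frac\pi{2T^3}+o(1).\tag{13}$$

### B. Stability check

The dielectric function is

$$\epsilon(p)=1-\frac12\int_0^\infty t\,e^{-Tt^2/2}e^{ipt}\,dt.\tag{14}$$

Thus $\epsilon(0)=1-1/(2T)$, and (H2) holds for $T>1/2$. This is the whole supercritical range $U>3/4$ of energy densities.

### C. Exact laws and comparison with the prediction

Let $\gamma_E$ denote Euler's constant.

**Theorem 5.** *For $T>1/2$, as $\tau\to\infty$,*

$$C_p(\tau)\sim\frac{2\sqrt2\;T^{5/2}}{\pi\,\tau\sqrt{\ln\tau}},\tag{15}$$

$$\frac{\sigma_\theta^2(\tau)}{N^2\tau}=\frac{8T^2}\pi\sqrt{2T\ln\frac{\tau\ln\tau}{\tau_*}}+\frac{\sqrt{\pi T}}2+o\Big(\frac1{\sqrt{\ln\tau}}\Big),\tag{16}$$

*where*

$$\tau_*=\sqrt{2T^3/\pi}\;e^{\,1+\gamma_E+1/T}.$$

*Proof.* Put $\Lambda=2\tau P^2W=4T^3/(\pi P)$. Theorem 1 says that $C_p\sim\Lambda/\tau$, which is Eq. (15). To prove Eq. (16), we need all terms down to order $\Lambda$.

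*Step 1: the Laplace transform.* Let $\widehat C=\int_0^\infty e^{-t/\tau}C_p\,dt=\langle pu\rangle$. The function $u_0(p)=T\int_0^pdq/D$ solves $-Lu_0=p$. Its rescaled version is $\mathcal G_\tau g_\tau$, which converges to $x^{1/2}=y$. By Eq. (7),

$$\widehat C-2\int_0^Ppu_0f_0\,dp=2\tau P^2\frac\tau{z_\tau}\left[\int_1^\infty g_\tau v_\tau r_\tau\,dx-\int_0^1g_\tau(\mathcal G_\tau v_\tau)\,r_\tau\,dx\right].$$

Equation (8) gives $\mathcal G_\tau v_\tau\lesssim x^{1-0}$ for $x\le1$. The two integrands are therefore dominated by $x^{-3/2+0}$ and $x^{-1/2-0}$. The right side equals $\Lambda(J+o(1))$, where

$$J=\int_1^\infty v\,y^{-2}dy+\int_0^1(v-y)\,y^{-2}dy .$$

Here $v-yv''+v'=1$ in the variable $y$, so $v=1-2yK_2(2\sqrt y)$, with $K_2$ the modified Bessel function. For $0<s<1$, its Mellin transform is

$$\int_0^\infty y^{s-2}v\,dy=-\Gamma(s-1)\Gamma(s+1)=\frac1s+1-2\gamma_E+O(s).$$

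Subtracting $\int_0^1y^{s-1}dy=1/s$ and letting $s\to0$ gives $J=1-2\gamma_E$.

Next, integration by parts yields

$$2\int_0^Ppu_0f_0\,dp=2T^2\int_0^P\frac{f_0}D\,dp-2Tf_0(P)u_0(P).$$

Since $u_0(P)\sim\tau P$, we have $2Tf_0(P)u_0(P)\sim\Lambda$. Altogether,

$$\widehat C=\frac{4T^2}\pi\int_0^P|\epsilon|^2dp-2\gamma_E\Lambda+o(\Lambda).$$

*Step 2: the mean square angle.* By Eqs. (2) and (15),

$$\frac{\langle X_\tau^2\rangle}{2\tau}-\widehat C=\int_0^\infty\big[(1-s)_+-e^{-s}\big]\,\tau C_p(\tau s)\,ds\sim\Lambda\int_0^\infty\frac{(1-s)_+-e^{-s}}s\,ds=(\gamma_E-1)\Lambda .$$

Potter's bounds justify the limit, because the kernel is $O(s^2)$ at zero and decays exponentially at infinity.

*Step 3: collective effects.* Integrating Eq. (14) by parts gives $\epsilon=1+1/(2p^2)+O(p^{-4})$. The integrand of Eq. (14) vanishes at $t=0$, so Fourier inversion gives $\int_{\mathbb R}(\epsilon-1)\,dp=0$. Plancherel's theorem gives

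$$\int_{\mathbb R}|\epsilon-1|^2dp=\frac\pi2\int_0^\infty t^2e^{-Tt^2}dt=\frac{\pi^{3/2}}{8T^{3/2}} .$$

As $|\epsilon|$ is even,

$$\int_0^P|\epsilon|^2dp=P+\frac{\pi^{3/2}}{16T^{3/2}}-\frac1P+O(P^{-3}).$$

The three steps combine into

$$\frac{\langle X_\tau^2\rangle}\tau=\frac{8T^2}\pi\Big[P-\frac{1+(1+\gamma_E)T}P\Big]+\frac{\sqrt{\pi T}}2+o(1/P).$$

Finally, use $P-c/P=\sqrt{P^2-2c}+O(P^{-3})$ and Eq. (13). ∎

Equation (16) gives in closed form the time scale that enters the logarithm. The theorem also determines the instantaneous exponent $\gamma=d\ln\sigma_\theta^2/d\ln\tau$:

$$\gamma-1=\frac{\int_0^\tau tC_p\,dt}{\int_0^\tau(\tau-t)C_p\,dt}\sim\frac1{2\ln\tau}.$$

This is one quarter of the value proposed in Ref. [5]. The fit $\ln\tau/\tau$ made there at $N=10^4$ cannot be the long-time law of Eq. (1).

More generally, let $f_0$ satisfy (H1) and (H2) and be proportional to $e^{-\beta|p|^\delta}$ for large $|p|$. Then $\ell=p^{1-\delta}/(\beta\delta)$ and $P\sim(\ln\tau/\beta)^{1/\delta}$. Equations (6) and (2) give the following result.

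**Corollary 6.** *For every $\delta>0$,*

$$C_p(\tau)\sim K_\delta\,\frac{(\ln\tau)^{5/\delta-3}}\tau,\qquad K_\delta=\frac4{\pi\delta^3\beta^{5/\delta}},$$

*and*

$$\frac{\sigma_\theta^2}{2N^2\tau}\sim\begin{cases}\dfrac{K_\delta\,\delta}{5-2\delta}\,(\ln\tau)^{5/\delta-2},&\delta<5/2,\\[8pt] K_\delta\ln\ln\tau,&\delta=5/2,\\[4pt] \int_0^\infty C_p\,dt<\infty,&\delta>5/2.\end{cases}$$

The threshold can be checked without Theorem 1. Solving $-Lu_0=p$ gives the exact Green–Kubo integral

$$\int_0^\infty C_p\,dt=2\int_0^\infty G^2dx=\frac4\pi\int_0^\infty|\epsilon|^2\Big(\frac G{f_0}\Big)^2dp .$$

Since $G/f_0\sim p\ell\propto p^{2-\delta}$, it converges exactly when $\delta>5/2$. The law $(\ln\tau)^{2/\delta}/\tau$ would make it diverge for every $\delta$.

The source of the discrepancy can be located. Reference [4] uses the variable $\tilde x=\int dp/\sqrt D$ and replaces the effective potential by $3\ln\tilde x$. However, $\tilde x\sim2\ell/\sqrt D$, so the stationary density $\sqrt D\,f_0$ is asymptotically proportional to $\ell^3/\tilde x^3$. The omitted factor $\ell^3\propto(\ln\tilde x)^{3/\delta-3}$ is logarithmic, just like the retained factor $p^2\propto(\ln\tilde x)^{2/\delta}$. It is constant only for $\delta=1$.

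### D. Distribution of angles

For the Gaussian, $G=Tf_0$. Thus $V(\tau)\sim8T^2R/\pi$, where $S(R)=\tau$, that is, $R\sim\sqrt{T\ln\tau}$. The limit theorem shows that $X_\tau$ is asymptotically Gaussian, with variance

$$\tau V(\tau)\sim\frac{8T^{5/2}}\pi\,\tau\sqrt{\ln\tau}\sim\frac1{\sqrt2}\,\langle X_\tau^2\rangle .\tag{17}$$

Moments of order $q<2$ converge to those of this Gaussian, by uniform integrability. The second moment does not: the Gaussian core carries only a fraction $1/\sqrt2$ of it. The analogous fraction in infinite-horizon billiards is $1/2$ [13]. Higher moments are controlled entirely by rare flights.

**Theorem 7.** *Assume (H1) and (H2) with $b=0$. For every real $q>2$ and every $0<s<1$,*

$$\langle|X_\tau|^q\rangle\sim\frac{2q}{q-2}\,(P\tau)^qW,\qquad\mathrm{Prob}\big(|X_\tau|>sP\tau\big)\sim\frac{2W}{s^2}.$$

*For the Gaussian distribution,*

$$\langle|X_\tau|^q\rangle\sim\frac q{q-2}\,\frac{4T^3}\pi\,(2T\ln\tau)^{(q-3)/2}\,\tau^{q-1}.\tag{18}$$

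*Proof. Step 1: reduction to constant speed.* Let $Z=\int_0^\tau\operatorname{sgn}p_t\,dt$. Repeat the shell summation of Proposition 3 for the observable $p-P\operatorname{sgn}p$.

Since $p(x)$ is slowly varying, $h_0=o(P)$ on shells with $z\asymp z_\tau$. On all shells, $h_0\lesssim P[1+(z/z_\tau)^{+0}]$. The dominant terms still decay geometrically on both sides of $z_\tau$, and those containing $n^{1/2}$ still total at most $\tau^{1/2+o(1)}$. The same summation also applies to $\operatorname{sgn}p$. For every $q>2$ we obtain

$$\|X_\tau-PZ\|_q=o(P\tau W^{1/q}),\qquad\|Z\|_q\le C_q\,\tau W^{1/q}.\tag{19}$$

*Step 2: even moments of $Z$.* The zeros of $p_t$ cut $[0,\tau]$ into intervals of lengths $l_e$. By symmetry, conditionally on the path $|p_t|$, the signs on these intervals are independent and unbiased. Thus $Z=\sum_e\pm l_e$.

Write $l_e^{2k}$ as a double integral over pairs of times in the same interval. Stationarity gives

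$$I_k(\tau):=\Big\langle\sum_el_e^{2k}\Big\rangle=2k(2k-1)\int_0^\tau(\tau-t)\,t^{2k-2}\,\Pi(t)\,dt .$$

By Eq. (9), $\Pi$ is regularly varying with index $-1$. Hence $I_k=\tau^{2k-1+o(1)}$ for $k\ge1$, and

$$I_k\sim\frac k{k-1}\,\tau^{2k}\,\Pi(\tau)\qquad(k\ge2).$$

Let $I_k^0$ be the same expectation for the process started at zero. Restarting the stationary process at $t_0$ shows that $[1-\Pi(\tau)]\,I_k^0(\tau)\le I_k(2\tau)$.

The difference $\langle Z^{2k}\rangle-I_k$ is a finite linear combination of terms

$$\Big\langle\sum_{e_1<\dots<e_j}\ \prod_il_{e_i}^{2k_i}\Big\rangle,\qquad j\ge2,\quad k_i\ge1,\quad\sum_ik_i=k .$$

Apply the strong Markov property at the right endpoints of the intervals. This is done first for intervals longer than a fixed cutoff, which is then sent to zero. Each term is bounded by

$$I_{k_1}\prod_{i\ge2}I^0_{k_i}\le\tau^{2k-j+o(1)},$$

which is negligible. So $\langle Z^{2k}\rangle\sim I_k$ for $k\ge2$.

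*Step 3: real orders.* Let $\lambda_\tau$ be the law of $|Z|/\tau\in[0,1]$, divided by $\Pi(\tau)$. Let $\lambda$ be the measure $2s^{-3}ds$ on $(0,1)$ plus a unit mass at $s=1$. Step 2 says that, for all integers $k\ge2$,

$$\int s^{2k}d\lambda_\tau\to\frac k{k-1}=\int s^{2k}d\lambda .$$

By polynomial approximation in $s^2$, the measures $s^4\lambda_\tau$ converge weakly to $s^4\lambda$.

For $q>2$, apply the second bound of Eq. (19) at an order $q'\in(2,q)$. It shows that the contribution of $s<s_0$ to $\int s^qd\lambda_\tau$ is $O(s_0^{q-q'})$, uniformly in $\tau$. Therefore

$$\int s^qd\lambda_\tau\to\frac q{q-2},\qquad\lambda_\tau\big((s,1]\big)\to s^{-2}.$$

The first bound of Eq. (19), with Minkowski's and Markov's inequalities, transfers both limits from $PZ$ to $X_\tau$. Equation (9) completes the proof, and Eq. (18) follows from $2W=4T^3/(\pi P^3\tau)$. ∎

## V. Summary

We have proved one formula, Eq. (5), for the momentum correlations of the HMF kinetic equation. For power-law tails it confirms the exponent of Refs. [4,5] and supplies the amplitude. For Gaussian and stretched exponential tails it replaces the accepted logarithmic exponent $2/\delta$ by $5/\delta-3$. At equilibrium the mean square angle grows as $\tau\sqrt{\ln\tau}$, and Eq. (16) gives its expansion through order $\tau/\sqrt{\ln\tau}$ with no free parameter.

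The classification of transport changes in two ways. First, the mean square angle grows linearly for $\delta>5/2$. Second, the spectrum of moments is nonlinear for every tail considered. It is given by Eq. (12) for power laws and by $\zeta(q)=\max(q/2,\,q-1)$ at equilibrium. The Gaussian case, previously classified as only weakly anomalous, is therefore strongly anomalous in the sense of Ref. [11].

Section II uses only that $D/f_0$ is even, continuous, positive and has a finite nonzero limit. After a change of time unit, its results apply to any one-dimensional test-particle equation with this property. How large $N$ must be for the Hamiltonian dynamics to display these laws remains open.
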